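\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ord}{\operatorname{ord}}

\title{Minimum Broadcast Graphs Meet the Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smallest number $B(n)$ of edges in an $n$-vertex graph in which every vertex can spread a rumor by telephone calls in $\lceil\log_2 n\rceil$ rounds. We show that $B(n)=nL(n)/2+O(n)$, where $L(n)$ is the number of leading ones in the binary expansion of $n-1$. Whenever $L(n)\to\infty$, we determine $B(n)$ up to an additive error $o(n)$.

Grigni and Peleg proved in 1991 that $B(n)=\Theta(nL(n))$, and a factor of two has separated the general upper and lower bounds since then. Our result shows that the lower bound, which only considers the degree of the originator, gives the right constant. The proof couples the broadcast to a tree process and replaces the calls that would be lost by twins, an idea similar to one that Meier and Peter used to analyse the push protocol.
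\end{abstract}

\section{Introduction}
In the \emph{telephone model} on a graph $G$ with $n$ vertices, a single vertex, the \emph{originator}, holds a rumor at time $0$. In each round, every vertex that holds the rumor may call one neighbor of its choice and inform it. Informing all vertices takes at least $\lceil\log n\rceil$ rounds (logarithms are to base two), and $G$ is a \emph{broadcast graph} if this many rounds suffice for every originator. The \emph{broadcast function} $B(n)$ is the least number of edges of a broadcast graph on $n$ vertices.

The problem of determining $B(n)$ goes back to Farley, Hedetniemi, Mitchell and Proskurowski \cite{FHMP}, who showed that $B(2^k)=k2^{k-1}$. Khachatrian and Haroutunian \cite{KH} and Dinneen, Fellows and Faber \cite{DFF} found $B(2^k-2)$. The order of magnitude is due to Grigni and Peleg \cite{GP}. They proved that $B(n)=\Theta(nL(n))$, where $L(n)$ is the number of leading ones in the binary expansion of $n-1$. See \cite{FH} for a recent account.

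The lower bound comes from the fact that an originator needs degree at least $L(n)$, so that $B(n)\ge nL(n)/2$. It was refined in \cite{Lab,Sac,GH,HLi} by also considering the neighbors of the originator. The general upper bound is twice as large. Harutyunyan and Liestman \cite{HL} proved $B(n)\le (L(n)+2)n$, up to lower order terms that were later improved, for example in \cite{AHR}. Their graphs join every vertex to about $L(n)$ vertices of very large degree, so that each of these edges helps only one of its endpoints to reach the required degree.

Better bounds are known when $n$ is close to a power of two. Kn\"odel graphs \cite{Kno} give $B(n)\le n\lfloor\log n\rfloor/2$ for even $n$, and Altay, Fakharan and Harutyunyan \cite{AFH} recently extended this, up to rounding, to all $n$ not of the form $2^k-1$. For $n=2^k-2^j$, compounding gives $B(n)\le\frac n2(k-\frac{j+1}2)$ \cite{BFP,KH}. These bounds match the lower bound asymptotically only if $L(n)=(1-o(1))\log n$. We close the gap for all $n$ with $L(n)\to\infty$, and we also find the second order term.

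\subsection{Our Contribution}
Let $n\ge3$ and $k:=\lceil\log n\rceil$, and write $n-2$ with exactly $k$ binary digits. We define $\delta=\delta(n)\ge1$ and $a=a(n)\geq 0$ by
$$n-2=\bigl(\,\underbrace{1\cdots1}_{\delta-1}\;0\;\underbrace{1\cdots1}_{a}\;\cdots\bigr)_2,$$
where the second run of ones is followed by a zero or by the end of the word. Equivalently, $\delta$ is the smallest integer with $n\le 2^k-2^{k-\delta}+1$. It is the degree that an originator needs, and $\delta\in\{L(n),L(n)+1\}$. The number $a$ measures how little room an originator of degree exactly $\delta$ has.

\begin{theorem}[Main Result]\label{thm:main}
For every $n\ge3$ we have, with an absolute implied constant,
$$B(n)=\frac n2\left(\delta+\min\left\{1,\frac{a^2}{2\delta}\right\}+O\left(\frac{\log 2\delta}{\sqrt\delta}\right)\right).$$

If $\delta$ is fixed and $n$ tends to infinity through the integers with $\delta(n)=\delta$, then
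$$B(n)\le\left(\frac{\delta+3}{2}+2^{-\delta-1}+o(1)\right)n.$$
\end{theorem}

In terms of the parameter of Grigni and Peleg, the first statement implies the following.

\begin{corollary}
For all $n\geq 3$ we have $B(n)=nL(n)/2+O(n)$.
\end{corollary}

For example, let $k$ be even and $n=2^k-2^{k/2}$. Then a minimum broadcast graph has average degree $k/2+1+o(1)$, while the bounds above place it between about $k/2$ and $3k/4$. The error term in the first statement is small only for large $\delta$, and we have not optimized its constant. The second statement covers the opposite regime. It improves the leading constant of \cite{HL,AHR} for every fixed value of $L(n)$. For $n\le\frac34\cdot2^k$, for instance, it lowers $3n$ to $(21/8+o(1))n$.

Our main tool resembles one in the work of Meier and Peter \cite{MP} on the push protocol in the configuration model. They couple the protocol to a tree process. When a call hits a vertex that is already informed (a \emph{back match}), they compensate with a \emph{twin}, a spare stub supplied by the vertices of more than minimum degree. The number of newly informed vertices then follows the tree process exactly. This exactness is what we need, because for $n$ close to $2^k$ a single lost call can be fatal. We start the broadcast with a tree process in a random, nearly regular graph, and we let a small set of vertices of slightly larger degree supply the twins. The use of binomial trees attached to a small core goes back to \cite{GP,HL}, and our lower bound builds on the argument about neighbors in \cite{Lab,Sac,GH,HLi}.

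For bounded $\delta$, which is the case for most integers, we do not determine the leading constant. It remains open whether $B(n)/n$ converges when $n/2^k$ tends to a generic $x\in(1/2,1)$, and what the limit is.

\section{Properties of Schedules and the Configuration Model}
We only consider schedules with $k$ rounds in which no informed vertex is called and no vertex is called twice. A vertex is \emph{idle} in round $t$ if it was informed before that round and makes no call in it. We then say that it \emph{wastes} $2^{k-t}$. Let $I_t$ be the set of informed vertices after round $t$ and let $w_t$ be the total waste in rounds $1,\dots,t$. By induction on $t$,
\begin{equation}\label{eq:waste}
|I_t|=2^t-2^{t-k}w_t .
\end{equation}
Hence a schedule informs all vertices exactly if its waste is $2^k-n$. A vertex that is idle in at least $r$ rounds wastes at least $2^r-1$. A vertex that is never idle up to round $u$ wastes less than $2^{k-u}$, and at most $2^{k-u}-1$ if $u\le k$.

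Let $s$ be the number obtained by complementing the last $k-\delta$ binary digits of $n-2$. The definitions of $\delta$ and $a$ give
\begin{equation}\label{eq:slack}
2^k-n=2^{k-\delta}-1+s\qquad\text{and}\qquad \lfloor 2^{k-\delta-a-1}\rfloor\le s\le 2^{k-\delta-a}-1 .
\end{equation}

The \emph{binomial tree} of order $i$ has a root whose children are the roots of binomial trees of orders $i-1,\dots,0$. The \emph{order} $\ord(x)$ of a vertex $x$ is the order of the subtree rooted at $x$. For $j\le i$, the tree has $2^{i-j}$ vertices of order at least $j$. In the \emph{forest schedule} on a forest of binomial trees, each non-root vertex $x$ is called by its parent in round $k-\ord(x)$. Thus a vertex of order $j$ makes a call in each of the last $j$ rounds.

We use the configuration model \cite{Bol} with several types of stubs. The stubs are partitioned into \emph{pools}. Each pool is either paired within itself or matched to another pool of the same size, and all these matchings are uniform and independent. By the principle of deferred decisions, we may reveal them one stub at a time. The partner of the current stub is then uniform among the other unmatched stubs of the appropriate pool.

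\section{Tools}
Our first tool is a version of the standard fact that the configuration model is locally a tree. Given a radius $\rho$, we call a vertex of a multigraph \emph{good} if the vertices within distance $\rho$ of it induce a tree, and \emph{bad} otherwise.

\begin{lemma}\label{lem:local}
Take a forest whose components have at most $2^J$ vertices, and attach stubs so that all degrees are at most $\Delta$, where $\Delta\ge2$. Match the stubs at random in pools of size at least $\sigma$. Then every vertex is bad with probability at most $2^{J+2}\Delta^{2\rho+5}/\sigma$.
\end{lemma}
\begin{proof}
We may assume that the bound is below one. Run a breadth first search from a vertex $v$ and reveal the partners of all stubs within distance $\rho$ of $v$. At most $N:=\Delta^{\rho+2}$ edges are revealed. Call a component of the forest visited if it contains $v$ or an endpoint of a revealed edge. At most $2N$ components are visited, and they carry at most $2^{J+1}\Delta N$ stubs. Each partner is chosen from at least $\sigma-2N-1\ge\sigma/2$ stubs. The probability that some partner lies in an already visited component is therefore at most $2^{J+2}\Delta N^2/\sigma$. If this never happens, then $v$ is good.
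\end{proof}

Our second tool is a sparse graph, the \emph{frame}, in which spare calls can be put to use. Let $n$ be large, let $1\le q\le k/6$ be an integer and put $M:=(2k+2)2^q$. For $i=k,k-1,\dots,q$ in turn, we add to a forest as many binomial trees of order $i$ as possible, subject to the following condition on the number $S_i$ of vertices in trees of order at least $i$:
\begin{equation}\label{eq:frame}
S_i=0\qquad\text{or}\qquad S_i\le n-2^iM .
\end{equation}
Let $Z$ be the set of the remaining $n-S_q$ vertices, and let $K$ consist of $Z$ and the roots. The frame is the forest together with a clique on $K$.

By maximality, $n-S_i<2^i(M+1)$. Hence there are fewer than $2(M+1)$ trees of each order, and $|K|=O(k^22^{2q})$. So the clique has $O(k^42^{2k/3})=O(n/k)$ edges.

Deleting the forest edges between vertices of order at least $q$ splits the forest into copies of the binomial tree of order $q$, which we call \emph{blocks}. Since $|Z|\ge2^qM$, we can assign to each of the $2^q$ positions in a block its own $2k+1$ vertices of $Z$, called \emph{hubs}. For a forest vertex $y$ we write $z_0(y),\dots,z_{2k}(y)$ for the hubs of its position. Different vertices of the same block have no hub in common.

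Let $G$ be a graph that contains the frame, and let $v\notin K$. A \emph{plan} for $v$ is a schedule in $G$ with originator $v$ under modified rules: each root of order $i$ becomes informed at the end of round $k-i$ without being called, and the vertices of $Z$ make no calls. We require the following.
\begin{enumerate}[(P1)]
\item Every vertex outside $K\cup\{v\}$ is called exactly once. The only other vertices that are called are hubs, each at most once.
\item Apart from a set of at most $2^q$ \emph{agents}, which contains $v$, every vertex $x\notin K$ is called in round $k-\ord(x)$.
\item The vertices of the forest waste at most $2^k-n$ in total.
\end{enumerate}

\begin{lemma}\label{lem:frame}
If every vertex outside $K$ has a plan, then $G$ is a broadcast graph.
\end{lemma}
\begin{proof}
Fix an originator $v$. If $v\in K$, we take the forest schedule as its plan; this has no waste and calls no hub. Let $P$ be the set of hubs that the plan calls. We carry out the plan and add calls inside $K$. In each round, every informed vertex of $Z$ and every informed root whose planned part has not yet begun calls an uninformed vertex of $K\setminus P$, as long as one is left. Roots have priority over $Z$, and roots of larger order have priority over those of smaller order.

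We claim that every root of order $i$ is informed by the end of round $k-i$. Otherwise let $t=k-i$ be the first round at whose end a root of order $i$ is uninformed. All planned calls up to round $t$ have been made. Since this root was available throughout, every added call went to a root of order at least $i$, and there was no waste beyond that of the plan. By \eqref{eq:waste} and (P3), $|I_t|\ge n/2^i$. On the other hand, each vertex of $I_t$ is the originator or another agent, or lies in $P$, or is a forest vertex of order at least $i$. One vertex of the last kind is missing, so by \eqref{eq:frame}
$$|I_t|<2^q+(2k+1)2^q+S_i/2^i\le n/2^i,$$
a contradiction.

Thus the whole plan is carried out, and it informs all vertices in $P$ and outside $K$. If the added calls ever run out of targets, then $K\setminus P$ is informed as well. If they do not, the total waste is at most $2^k-n$, and $|I_k|\ge n$ by \eqref{eq:waste}.
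\end{proof}

\section{Proof of the Main Results}
We split the proof of Theorem~\ref{thm:main} into three lemmas. The first one uses that an originator of degree exactly $\delta$ consumes almost all of the permitted waste, so that its first neighbors need larger degrees.

\begin{lemma}\label{lem:lower}
Let $b:=\min\{a,\lfloor\sqrt{2\delta}\rfloor\}$. Every broadcast graph on $n$ vertices has average degree at least $\delta+\frac{b(b-1)}{2(\delta+b)}$.
\end{lemma}

The second lemma shows that this is essentially the only obstruction. Most of the work goes into its proof.

\begin{lemma}\label{lem:large}
There is a constant $d_0$ with the following property. If $d$ and $b$ are integers with $d_0\le d\le k$, $0\le b\le\sqrt{2d}$ and
\begin{equation}\label{eq:budget}
2^k-n\ge 2^{k-d}-1+\lfloor2^{k-d-b-1}\rfloor,
\end{equation}
then $B(n)\le\frac n2\bigl(d+\frac{b^2}{2d}+O(\frac{\log d}{\sqrt d})\bigr)$.
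\end{lemma}

For fixed $\delta$, a constant fraction of $2^k$ may be wasted, and a simpler construction gives explicit constants.

\begin{lemma}\label{lem:bounded}
For fixed $\delta$ we have $B(n)\le(\frac{\delta+3}2+2^{-\delta-1}+o(1))n$.
\end{lemma}

These lemmas imply the theorem as follows. The bound in Lemma~\ref{lem:lower} is $\delta+\min\{1,a^2/2\delta\}-O(\delta^{-1/2})$. By \eqref{eq:slack}, condition \eqref{eq:budget} holds for $(d,b)=(\delta,a)$, and also for $b=0$ and every $d$ with $\delta<d\le k$. If $\delta\ge d_0$ and $a^2\le2\delta$, we apply Lemma~\ref{lem:large} with $(\delta,a)$. If $\delta\ge d_0$ and $a^2>2\delta$, we apply it with $(\delta+1,0)$, noting that $k\ge\delta+a$. If $\delta<d_0\le k$, the choice $(d_0,0)$ gives $B(n)=O(n)$. Only finitely many $n$ remain, and Lemma~\ref{lem:bounded} is the second statement of the theorem.

\subsection{The Lower Bound}
\begin{proof}[Proof of Lemma~\ref{lem:lower}]
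Consider a schedule that informs all vertices from an originator $v$. Its waste is $2^{k-\delta}-1+s<2^{k-\delta+1}-1$. Since $v$ is idle in at least $k-\deg(v)$ rounds, we get $\deg(v)\ge\delta$. This proves the lemma if $a=0$, so let $a\ge1$. Then $k>\delta$ and $s<2^{k-\delta-1}$.

Suppose that $\deg(v)=\delta$. If $v$ were idle in one of the first $\delta$ rounds, it would waste at least $2^{k-\delta}+2^{k-\delta-1}-1$, which is too much. So $v$ calls its neighbors $u_1,\dots,u_\delta$ in rounds $1,\dots,\delta$ and then wastes $2^{k-\delta}-1$. The vertex $u_i$ is idle in at least $k-i-\deg(u_i)+1$ rounds and wastes at most $s\le2^{k-\delta-a}-1$. Therefore
$$\deg(u_i)\ge\delta+a+1-i .$$

Give every vertex $x$ the charge $\deg(x)-\delta$. A vertex of degree $\delta+\gamma$ with $\gamma\ge1$ keeps one unit and sends $(\gamma-1)/(\delta+\gamma)$ to each neighbor. This amount increases with $\gamma$. Since $b\le\delta$, a vertex of degree $\delta$ receives from $u_1,\dots,u_b$ at least
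$$\sum_{i=1}^b\frac{b-i}{\delta+b}=\frac{b(b-1)}{2(\delta+b)}.$$
This number is at most one, so every vertex ends up with at least this charge.
\end{proof}

\subsection{Large Minimum Degree}
This section contains the proof of Lemma~\ref{lem:large}. We assume throughout that $d$ is sufficiently large, and we set
\begin{gather*}
\lambda:=\lceil\log 2d\rceil,\qquad J:=3\lambda,\qquad c:=100\lambda,\qquad m:=b+c,\qquad m':=m+J+1,\\
q:=\lfloor d/6\rfloor,\qquad \rho:=\lfloor4d/c\rfloor+3,\qquad \mu_i:=\max\{m-i,0\}.
\end{gather*}
Note that $m'=O(\sqrt d)$.

Almost all vertices will have degree $d$. The vertices that such an originator informs must stay busy for about $b$ rounds longer than the originator itself. We arrange this by letting the $i$-th call of the originator go to a vertex, called a gate, with about $m-i$ additional edges. The gates also lead to the hubs, and they supply the twins.

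\subsubsection{The Graph}
We start from the frame with parameter $q$. We describe the additional edges for one block, and we use the same ones in every block.

Let $g$ be the largest even integer with $(d+m')g\le2^q-2^{q-J}$, so that $2^q/(4d)\le g\le2^q/d$. We choose $m'g$ leaves of the block, call them \emph{gates}, and split them into classes $W_1,\dots,W_{m'}$ of size $g$. We call $dg$ further vertices of order less than $J$ \emph{ordinary}. All other vertices are \emph{rich}. Their number is at most $2^{q-J}+2(d+m')=O(2^q/d^3)$.

Let $\Gamma$ be the random multigraph on the gates and the ordinary vertices with the following edges.
\begin{enumerate}[(a)]
\item All forest edges between ordinary vertices. Let $f(x)\le J$ be the number of these at $x$.
\item For each $i\le m'$, a random matching between a pool with one stub at each ordinary vertex and a pool with $d$ stubs at each gate of $W_i$.
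\item For all $i<i'$ with $i+i'\le m$, a random perfect matching between $W_i$ and $W_{i'}$.
\item A random pairing of a pool with $d-m'-f(x)$ stubs at each ordinary vertex $x$. This pool has even size because $g$ is even.
\end{enumerate}
In $\Gamma$, ordinary vertices have degree $d$, and gates in $W_i$ have degree at most $d+\mu_i\le2d$. By Lemma~\ref{lem:local}, a vertex of $\Gamma$ is bad with probability at most
$$2^{J+2}(2d)^{2\rho+5}/g\le2^{0.08d-d/6+O(\log d)}\le d^{-3}.$$
We fix an outcome with at most $2^q/d^3$ bad vertices.

We call the forest edge from a parent $p$ to its child $y$ \emph{twinned} unless $p$ and $y$ are both ordinary and $y$ is good. Let $G$ consist of the frame, the edges of $\Gamma$ (without loops and repetitions) and the following edges to hubs.
\begin{itemize}
\item Every gate $y$ is joined to $z_1(y),\dots,z_{c+J+1}(y)$.
\item Every rich or bad vertex $y$ is joined to $z_1(y),\dots,z_{2d}(y)$.
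\item For every twinned edge with parent $p$ and child $y$, the vertex $p$ is joined to $z_0(y)$.
\end{itemize}

Let us count the edges per block. The multigraph $\Gamma$ has at most
$$\frac12\Bigl(d2^q+g\sum_{i}\mu_i\Bigr)\le\frac{2^q}2\Bigl(d+\frac{m^2}{2d}\Bigr)$$
edges, and it contains all forest edges that are not twinned. The gates have $O(\lambda m'g)$ edges to hubs, and the rich and bad vertices have $O(2^q/d^2)$. The child of a twinned edge is a gate, a rich vertex, a bad vertex, or one of the at most $J$ ordinary children of a rich vertex. So there are $O(2^qm'/d)$ twinned edges, each of which accounts for two edges of $G$. Since $m^2=b^2+O(\sqrt d\log d)$ and the clique has $O(n/d)$ edges, we obtain
\begin{equation}\label{eq:edges}
|E(G)|\le\frac n2\left(d+\frac{b^2}{2d}+O\left(\frac{\log d}{\sqrt d}\right)\right).
\end{equation}

\subsubsection{The Tree Process}
Every vertex $x$ of $\Gamma$ gets a \emph{list} of length $\ell(x)$ and a \emph{reserve}.
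\begin{itemize}
\item The list of an ordinary vertex consists of its neighbors in $W_1,\dots,W_m$ in this order, then its ordinary neighbors in $\Gamma$, and then its neighbors in $W_{m+1},\dots,W_{m'}$. Thus $\ell(x)=d$. The last $J+1$ entries form its reserve.
\item The list of a gate $x\in W_i$ consists of $c$ of its hubs, then its neighbors in $W_1,\dots,W_{\mu_i}$ in this order, and then its $d$ ordinary neighbors. If $i\le\mu_i$, a further hub fills the place of the missing neighbor in $W_i$. Thus $\ell(x)=c+\mu_i+d$. Its reserve consists of $J$ more hubs, which are not on the list.
\end{itemize}
All hubs used here are taken from $z_1(x),\dots,z_{c+J+1}(x)$.

Let $v$ be a good vertex of $\Gamma$. The \emph{tree process} runs in rounds $1,\dots,H$, where $H:=\min\{2d,k-J\}$. In it, $v$ and every vertex of $\Gamma$ that gets informed call the entries of their lists in order, one per round, skipping the vertex that called them. We define the process on the tree of non-backtracking walks from $v$ in $\Gamma$, where no collisions can occur. The vertices of this tree that take part are the \emph{early agents}. For an early agent $x$, let $\tau(x)$ be the round in which it is called, with $\tau(v):=0$, and let
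$$e(x):=\tau(x)+\ell(x)-1 .$$
The list of $x$ lasts at least until round $e(x)$.

\begin{lemma}\label{lem:tree}
Every early agent has depth at most $\rho-2$, so the early agents are distinct vertices of $\Gamma$. If $v$ is ordinary, then $\sum_{x\ne v}2^{-e(x)}\le2^{-d-b-3}$. If $v$ is a gate, then $\sum_x2^{-e(x)}\le2^{-d-2}$. Both sums range over early agents.
\end{lemma}
\begin{proof}
Suppose that $x$ calls the early agent $y$, and that $y$ is in position $h$ of the list of $x$. Then $\tau(y)-\tau(x)\ge h-1$. We have $h\ge c+1$ unless $x$ is ordinary and $y$ is a gate, and this exception cannot occur in two consecutive steps. An agent $y$ at depth $j$ therefore satisfies $c\lfloor j/2\rfloor\le\tau(y)\le2d$, which gives $j\le\rho-2$. As $v$ is good, the first claim follows.

Next we use $e(y)-e(x)\ge h-1+\ell(y)-\ell(x)$ in four cases.
\begin{itemize}
\item If $x$ is ordinary and $y\in W_i$ with $i\le m$, then $h=i$ and $e(y)-e(x)\ge c+m-1\ge m$.
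\item If $x$ is ordinary and $y$ is any other entry, then $h\ge m+1$ and $e(y)-e(x)\ge m$.
\item If $x\in W_i$ and $y\in W_{i'}$, then $h=c+i'$ and $\ell(y)-\ell(x)=i-i'$, so $e(y)-e(x)\ge c$.
\item If $x\in W_i$ and $y$ is ordinary, then $h\ge c+\mu_i+1$, so $e(y)-e(x)\ge0$.
\end{itemize}
So $e$ never decreases, and it grows by at least $c$ in any two consecutive steps.

Let $y$ have depth $j\ge1$. If $v$ is ordinary, then
$$e(y)\ge d-1+m+c\lfloor(j-1)/2\rfloor\ge d-1+b+cj/2 .$$
If $v$ is a gate, then $e(v)\ge d-1+c$, and hence $e(y)\ge d-1+cj/2$. There are at most $(2d)^j\le2^{\lambda j}$ agents at depth $j$, and $\sum_{j\ge1}2^{\lambda j-cj/2}\le2^{-4}$. Both bounds follow, the second one after adding $2^{-e(v)}\le2^{-d-3}$.
\end{proof}

\subsubsection{Coupling the Tree Process and the Forest Schedule}
We now build a plan for the good vertex $v$. Up to round $k-J$, we run the tree process and the forest schedule side by side. In these rounds the forest schedule only involves vertices of order at least $J$. These are rich, so the two do not interfere.

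In the last $J$ rounds, the forest schedule would call the agents a second time. These calls are our back matches, and we replace them by twins. In round $t>k-J$, every informed vertex $x$ of the forest acts as follows.
\begin{enumerate}[(R1)]
\item If the forest schedule has $x$ call $y$ in round $t$, and $y$ is not an agent, then $x$ calls $y$.
\item If the forest schedule has $x$ call an agent $y$ in round $t$, and the edge $xy$ is twinned, then $x$ calls $z_0(y)$.
\item In all other cases, $x$ calls a member of its reserve that it has neither called nor been called by, if there is one. A gate that is called in this way is a \emph{late agent}.
\end{enumerate}
Here ``agent'' means early or late agent. The rules are not circular, because whether (R3) applies depends only on which ordinary vertices are agents, and the tree process has already decided this. Rule (R3) never applies to a rich vertex, since all its forest edges are twinned and it has a forest call in every round after it is informed.

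\begin{lemma}\label{lem:coupling}
These rules define a plan for $v$.
\end{lemma}
\begin{proof}
We first check (P1) and (P2). Let $T$ be the tree induced in $\Gamma$ by the vertices within distance $\rho$ of $v$, rooted at $v$. We speak of predecessors and successors in $T$, to distinguish them from parents and children in the forest. The early agents form a subtree of $T$ that contains $v$.

We claim that every call that creates an agent goes from a vertex of $T$ to one of its successors. This holds for calls by early agents, since they never call their predecessors. Late agents are gates, so they have no children and call only hubs. Any other vertex $p$ that uses (R3) is ordinary and has an ordinary child $y$ that is an early agent. The edge $py$ lies in $\Gamma$, and $p$ is not an early agent. Hence $y$ is the predecessor of $p$, the depth of $p$ is at most $\rho-1$, and all gates in the reserve of $p$ are successors of $p$. This proves the claim.

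No vertex makes the same call twice, so every agent other than $v$ is called exactly once. Every other vertex $x\notin K$ is called by its parent in round $k-\ord(x)$. The parent is informed in time, because an agent with children is an early agent and is informed by round $k-J$. All agents lie in the block of $v$, and only hubs of agents are called. The hub $z_0(y)$ is called only by the parent of $y$, and the other hubs of $y$ only by $y$, each at most once. This gives (P1) and (P2).

We turn to the waste. A vertex that is not an agent is never idle. Indeed, it has a forest call in every round after it is informed, and if (R3) applies, then it is ordinary and its $J+1$ reserve gates suffice. A gate is never idle in the last $J$ rounds, as it has $J$ hubs in reserve. So only early agents contribute to the waste.

We claim that an early agent $x$ is not idle in any round $t\le\min\{e(x),2d\}$, and that an ordinary originator is not idle in any round $t\le d$. For $t\le k-J$ this is clear, since then $t\le H$ and the list is not exhausted. Suppose that $x$ is idle in a round $t>k-J$. Then $x$ is ordinary and its reserve is used up. Of its $J+1$ reserve gates, at most one called $x$, and at most $J-1$ were called by $x$ after round $k-J$. So $x$ reached its reserve during the tree process, after passing all earlier entries. Thus, before round $t$, it has called every entry of its list except its predecessor. This gives $t>e(x)$, and $t>d$ if $x=v$. The claim follows.

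An early agent $x$ therefore wastes less than $2^{k-e(x)}+2^{k-2d}$. The second terms add up to at most $2^{q+k-2d}\le2^{k-d-b-3}$. If $v$ is ordinary, then $v$ wastes at most $2^{k-d}-1$, and by Lemma~\ref{lem:tree} the others waste at most $2^{k-d-b-2}$ together. As the waste is an integer, the latter amount is at most $\lfloor2^{k-d-b-1}\rfloor$. If $v$ is a gate, then by Lemma~\ref{lem:tree} the total waste is less than $2^{k-d}$, and hence at most $2^{k-d}-1$. In both cases (P3) follows from \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
By \eqref{eq:edges} and Lemmas~\ref{lem:frame} and~\ref{lem:coupling}, it remains to give a plan for a rich or bad vertex $v\notin K$. We let $v$ be the only agent and follow the forest schedule, with two changes. The parent of $v$ calls $z_0(v)$ instead of $v$, which is possible because this forest edge is twinned. Moreover, $v$ calls $z_1(v),z_2(v),\dots$ in rounds $1,2,\dots$, until it has called $2d$ hubs or its forest calls begin. Only $v$ can be idle, and only after round $2d$. The waste is an integer smaller than $2^{k-2d}$, so it is at most $2^{k-d}-1$.
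\end{proof}

\subsection{Bounded Minimum Degree}
When $\delta$ is fixed we can afford to lose a bounded number of calls in the last rounds, and we need neither gates nor twins.

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $r:=\delta+1$, fix a positive integer $J$, and take the frame with $q:=\lfloor k/6\rfloor$. We call the vertices of order less than $J$ ordinary and the others rich. In a block, let $\Gamma$ consist of the forest edges between ordinary vertices and a random pairing of stubs that raise every smaller degree to $r$. If parity requires it, we add one more stub. Every leaf gets a stub, so the pool has size at least $2^{q-1}$. By Lemma~\ref{lem:local} with $\rho:=r+2$, we can fix an outcome with $o(2^q)$ bad vertices. We add $\Gamma$ to every block, join every ordinary vertex $y$ to $z_1(y)$, and join every rich or bad vertex $y$ to $z_1(y),\dots,z_r(y)$.

For $j<J$, a block has $2^{q-j-1}$ vertices of order $j$, and their forest degree is $j+1$. Since $\sum_{j\ge0}2^{-j-1}\max\{r,j+1\}=r+2^{1-r}$, the number of edges is at most
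\begin{equation}\label{eq:boundededges}
\left(1+\frac r2+2^{-r}+O\bigl((J+r)2^{-J}\bigr)+o(1)\right)n .
\end{equation}

Let $v$ be a good ordinary vertex. It calls $z_1(v)$ in round $1$ and then $r$ of its neighbors in $\Gamma$, which become agents. An agent $x$ at depth less than $r+2$ that is called in round $\tau(x)$ calls $z_1(x)$ in the next round, and then $r-1$ further neighbors in $\Gamma$, which also become agents. As $v$ is good, there are no collisions, and for large $k$ this process ends before round $k-J$. In addition we run the forest schedule, dropping all calls to agents.

Since $\sum_{i\ge2}2^{-i}=1/2$, the sum of $2^{-\tau(x)}$ over the agents at depth $j$ is at most $2^{-j}$. The agents therefore waste at most
$$2^{k-r-1}+\sum_{j=1}^{r+1}2^{k-r-j}+2^{k-r-2}\le\tfrac78\cdot2^{k-\delta}.$$
There are $O(1)$ dropped calls, and each wastes less than $2^J$. For large $k$ the total is at most $2^{k-\delta}-1\le2^k-n$, so this is a plan.

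A rich or bad originator $v\notin K$ calls hubs until it has called $r$ of them or its forest calls begin. It wastes less than $2^{k-\delta-1}$. We run the forest schedule without the call to $v$, which wastes $2^{\ord(v)}\le n/M=o(2^k)$ by \eqref{eq:frame}. This is again a plan. By Lemma~\ref{lem:frame} we have constructed a broadcast graph, and the lemma follows from \eqref{eq:boundededges} because $J$ can be taken arbitrarily large.
\end{proof}

\end{document}
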